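\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\newtheorem{fcor}[fthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\SW}{\mathsf{SW}}
\DeclareMathOperator{\WS}{\mathsf{WS}}
\newcommand{\gmod}{\text{-}\mathsf{gmod}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
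\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Par}{\mathtt{Par}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sm}{\mathsf{m}}

\begin{document}
\title[Demazure filtrations and Macdonald positivity]{An elementary approach to Demazure filtrations\\ and refined Macdonald positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato proved that a finite-dimensional graded module over $\C\Sym_m\ltimes\C[X_1,\ldots,X_m]$ whose minimal projective resolution involves only $k$-bounded partitions is filtered by Schur--Weyl duals of affine Demazure modules of level $k$. It follows that modified Macdonald polynomials are positive in affine Demazure characters. We give a short proof of this theorem, which also covers finitely generated modules.

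We reduce the problem to a single exterior power, and treat that module by a rank one computation and an injection into reverse plane partitions. The proof uses no geometry, no $k$-Schur functions, and no earlier existence theorem for Demazure filtrations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Haiman~\cite{Hai01} proved that the modified Macdonald polynomials are Schur positive by showing that they are the characters of the Garsia--Haiman modules. Lapointe, Lascoux, and Morse~\cite{LLM03} conjectured a finer positivity, governed by a bound $k$ on the parts of the indexing partition. Chen~\cite{Che10} proposed a homological explanation: a module whose syzygies are indexed by $k$-bounded partitions should be built from certain distinguished modules.

Kato~\cite{Kat25} obtained an unconditional theorem of this kind, in which the building blocks come from affine Demazure modules of level $k$. His proof truncates a projective resolution by means of Kostka systems~\cite{Kat15}, filters its terms by $k$-Schur modules, and then appeals to the geometric realization of Catalan functions~\cite{Kat23} and to the higher level BGG reciprocity~\cite{Kat22}. The $k$-Schur modules can be bypassed in that argument, but the other three ingredients remain. In particular, one needs to know that a Demazure module of level $k-1$ is filtered by those of level $k$, a theorem that goes back to Joseph~\cite{Jos06} and Naoi~\cite{Nao12b}.

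In this paper we prove Kato's theorem directly, without any of these tools. To state it, fix positive integers $k$ and $n>m$, and put
\[
A:=\C\Sym_m\ltimes\C[X_1,\ldots,X_m],\qquad \g[z]:=\C\,\mathrm{Id}\oplus\mathfrak{sl}(n,\C[z]).
\]
Let $\Par_m$ be the set of partitions of $m$, and let $\Par_m^{(k)}$ consist of those $\la$ with $\la_1\le k$. Each $\la\in\Par_m$ labels a simple $A$-module $L_\la$ and a level $k$ Demazure module $W^{(k)}_\la$ of $\g[z]$. Schur--Weyl duality turns the dual of the latter into an $A$-module $\mathsf W^{(k)}_\la$.

\begin{fthm}[$\doteq$ Theorem~\ref{thm:main}]\label{fthm:main}
Let $M$ be a finitely generated graded $A$-module such that
\begin{equation}\label{eqn:ext}
\ext^\bullet_A(M,L_\mu)=0\qquad(\mu\in\Par_m\setminus\Par_m^{(k)}).
\end{equation}
Then $M$ has a decreasing separated filtration whose subquotients are grading shifts of the modules $\mathsf W^{(k)}_\la$ $(\la\in\Par_m)$. The filtration is finite if $\dim M<\infty$.
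\end{fthm}

The finite-dimensional case is~\cite[Theorem~11.5]{Kat25}. As in that paper, it has the following consequence.

\begin{fcor}[$\doteq$ Corollary~\ref{cor:Mac}]\label{fcor:Mac}
For $\la\in\Par_m^{(k)}$, the sign twist $\omega\widetilde H_\la(t,q)$ of the modified Macdonald polynomial is a $\Z_{\ge0}[q^{\pm1},t]$-linear combination of the graded characters of the modules $\mathsf W^{(k)}_\mu$.
\end{fcor}

Our starting point is that the duals of all the projective modules allowed by~\eqref{eqn:ext} are summands of one explicit $\g[z]$-module, namely
\[
I_m:=\textstyle\bigwedge^m\bigl(\C^n\otimes(\C[u^{\pm1}]/u\C[u])\bigr),\qquad\text{where $z$ acts as $u^k$.}
\]

\begin{fthm}[$\doteq$ Theorem~\ref{thm:I}]\label{fthm:I}
The module $I_m$ has an increasing exhaustive filtration by Demazure modules of level $k$. Its subquotients are in explicit bijection with the reverse plane partitions whose shapes lie in $\Par_m^{(k)}$.
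\end{fthm}

The proof of Theorem~\ref{fthm:I} is a count. A Demazure module of level $k$ has exactly one $k$-bounded constituent, and this is its socle. So it suffices to filter $I_m$ by \emph{quotients} of Demazure modules, using no more of them than $I_m$ has $k$-bounded constituents. These constituents are counted by reverse plane partitions, and we find a small enough set of generators by removing one wedge factor at a time.

Apart from textbook material, the proof of Theorem~\ref{fthm:main} quotes two results: the Schur--Weyl equivalence, which already enters the statement, and the defining relations of Demazure modules. We do not revisit the results of~\cite{Kat25} on $k$-Schur modules, or the conjectural $k$-Schur version of Theorem~\ref{fthm:main}.

Several of our ideas have precedents. Descending along a resolution of $M$ is Kato's strategy~\cite[\S9]{Kat25}. Filtering a module by the lengths of its weights, and the projectivity of Demazure modules among modules with shorter weights, are due in finite type to Polo~\cite{Pol89} and van der Kallen~\cite{vdK89}; Lemmas~\ref{lem:Dem}(3) and~\ref{lem:ker} adapt their arguments. Naoi~\cite{Nao12a} also filters by quotients of Demazure modules and then counts, in his case with crystals. The combinatorics of Section~\ref{sec:str} was suggested by spinon bases~\cite{NY96}, by generic extensions for the cyclic quiver~\cite{DD05}, and by Mason's bijection between skyline fillings and tableaux~\cite{Mas08}, although no result of these papers is used. For related explicit filtrations in level two, see~\cite{BCSW21,KM26}.

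Section~\ref{sec:prelim} collects the background. Section~\ref{sec:ext} introduces $I_m$ and determines the $k$-bounded constituents of a Demazure module. Section~\ref{sec:crit} gives two criteria for the existence of a Demazure filtration. We prove Theorem~\ref{fthm:I} in Section~\ref{sec:str}, and deduce Theorem~\ref{fthm:main} and Corollary~\ref{fcor:Mac} in Section~\ref{sec:cons}.

\section{Preparatory materials}\label{sec:prelim}

\subsection{Conventions}

The ground field is $\C$, and the integers $k\ge1$ and $n>m\ge1$ are fixed. We allow the degrees of a graded module to lie in $\frac1k\Z$. Our algebras are $\Z$-graded, so such a module is a finite direct sum of shifts of $\Z$-graded ones, and results on $\Z$-graded modules carry over. Submodules are graded and homomorphisms preserve degrees. The functor $\sq^d$ raises degrees by $d$, and $N^\vee$ is the restricted dual of $N$, with degrees negated.

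Let $\g=\mathfrak{gl}(n,\C)$, with matrix units $E_{ij}$ and weight lattice $\Z^n=\bigoplus_i\Z\epsilon_i$. We regard $\la\in\Par_m$ as a dominant weight; note that $\la_n=0$. The irreducible $\g$-module of highest weight $\la$ is $V_\la$, and $V:=\C^n$. We write $\la'$ for the conjugate partition and $\mathbb S_\la$ for the Schur functor. For $\al\in\Z^n$, put
\[
\sm(\al):=\sum_{i=1}^n\binom{\al_i}{2}.
\]

\subsection{The algebra $A$ and Schur--Weyl duality}\label{subsec:A}

We grade $A$ by $\deg X_i=1$ and $\deg\Sym_m=0$, and write $A\gmod$ for the category of finitely generated graded $A$-modules. Up to shift, its simple objects are the irreducible $\Sym_m$-modules $L_\mu$ ($\mu\in\Par_m$), where $L_{(m)}$ is trivial. The projective cover of $L_\mu$ is $P_\mu=\C[X_1,\ldots,X_m]\otimes L_\mu$. By Hilbert's syzygy theorem, the minimal projective resolution of any $M\in A\gmod$ has length at most $m$. A shift of $P_\mu$ occurs in its $i$-th term if and only if $\ext^i_A(M,L_\mu)\ne0$, where $\ext$ is the sum of the $\mathrm{Ext}$ groups over all shifts.

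We grade $\g[z]$ by $\deg z=1$. The algebra $A$ acts on $(V^*\otimes\C[z])^{\otimes m}$, with $X_i$ acting as $z$ on the $i$-th factor.

\begin{thm}[Feigin--Khoroshkin--Makedonskyi~\cite{FKM19}, Flicker~\cite{Fl21}]\label{thm:SW}
The functor
\[
\WS(M):=(V^*\otimes\C[z])^{\otimes m}\otimes_AM
\]
is an equivalence from $A\gmod$ to the category of finitely generated graded $\g[z]$-modules that are, as $\g$-modules, direct sums of the $V_\la^*$ $(\la\in\Par_m)$. It sends $L_\la$ to $V_\la^*$.
\end{thm}

Denote its quasi-inverse by $\SW$. We prefer to work with duals. Let $\cC$ be the category of graded $\g[z]$-modules that have finite-dimensional graded pieces, have degrees bounded above, and are direct sums of the $V_\la$ ($\la\in\Par_m$) as $\g$-modules. By Theorem~\ref{thm:SW},
\[
\sD:A\gmod\longrightarrow\cC,\qquad \sD(M):=\WS(M)^\vee,
\]
is an exact and fully faithful contravariant functor with $\sD(L_\la)=V_\la$. Every finite-dimensional object of $\cC$ lies in its essential image.

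For a graded $\g[z]$-module $N$, let $N_{\al,d}$ be the subspace of weight $\al$ and degree $d$. We call its nonzero elements \emph{homogeneous}, and define their \emph{norm} to be the integer
\[
\sm(\al)+kd .
\]
For $i\ne j$, a direct computation shows that on vectors of weight $\al$
\begin{equation}\label{eqn:norm}
(E_{ij}z^s)^r\quad\text{adds}\quad r\,(r+\al_i-\al_j+ks)\quad\text{to the norm.}
\end{equation}
The permutation matrices in $\mathrm{GL}(n,\C)$ act on each $N\in\cC$, and they preserve submodules, degrees, and norms. We call a simple constituent $\sq^dV_\mu$ of $N$ \emph{bounded} if $\mu\in\Par_m^{(k)}$. Its norm is by definition $\sm(\mu)+kd$.

\subsection{Demazure modules of level $k$}

For affine Lie algebras we refer to~\cite{Kac,Kum02}. Let $\wp$ and $\delta$ be the basic level one weight and the null root of the affinization of $\mathfrak{sl}(n,\C)$. Given $\la\in\Par_m$, let $\La$ be the dominant weight in the affine Weyl group orbit of $\la+k\wp$, and let $L(\La)$ be the integrable module of highest weight $\La$. We let $\mathrm{Id}$ act on it by $m$, and place the weight $\al+k\wp+d\delta$ in degree $d$. Choose a vector $v_\la\in L(\La)$ of extremal weight $\la+k\wp$. The Demazure module of level $k$ is the finite-dimensional module
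\[
W^{(k)}_\la:=U(\g[z])\,v_\la\subset L(\La).
\]
Its description by Demazure functors, used in~\cite{Kat25}, is the standard one of~\cite[Chap.~VIII]{Kum02}.

\begin{thm}[Joseph, Polo, Mathieu; see~{\cite[Proposition~3.6]{Nao12a}}]\label{thm:rel}
The module $W^{(k)}_\la$ is generated by the vector $v_\la$ of weight $\la$ and degree $0$, subject to the following relations for $i<j$ and $s\ge0$:
\[
E_{ij}z^s\,v_\la=0,\qquad (E_{ii}-E_{jj})z^{s+1}\,v_\la=0,\qquad (E_{ji}z^s)^{\max\{0,\,\la_i-\la_j-ks\}+1}\,v_\la=0 .
\]
\end{thm}

Thus every weight of $W^{(k)}_\la$ is at most $\la$ in the dominance order, and so $W^{(k)}_\la\in\cC$. We set $\mathsf W^{(k)}_\la:=\SW\bigl((W^{(k)}_\la)^*\bigr)$, so that $\sD(\mathsf W^{(k)}_\la)=W^{(k)}_\la$. A \emph{Demazure module of norm $c$} will mean a module $\sq^dW^{(k)}_\la$ with $\la\in\Par_m$ and $\sm(\la)+kd=c$.

\begin{lem}\label{lem:Dem}
Let $W=\sq^dW^{(k)}_\la$ be a Demazure module of norm $c$.
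\begin{enumerate}
\item All homogeneous vectors of $W$ have norm at most $c$.
\item The socle of $W$ is simple, bounded, and of norm $c$. It contains every homogeneous vector of norm $c$ whose weight lies in $\Par_m^{(k)}$.
\item If $N\in\cC$ has no vector of norm greater than $c$, then evaluation at $v_\la$ is an isomorphism $\Hom(W,N)\cong N_{\la,d}$. Hence $W$ is projective among such modules.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $d=0$. For $\al\in\Z^n$ with $\sum_i\al_i=m$, the squared length of $\al+k\wp+e\delta$ is $2(\sm(\al)+ke)+m-m^2/n$. The weights of $L(\La)$ are no longer than $\La$, and only those in the orbit of $\La$ are as long~\cite[Proposition~11.4(a)]{Kac}. This gives~(1).

A nonzero submodule of $W$ contains a nonzero vector killed by all the positive Chevalley generators, and hence contains the highest weight line of $L(\La)$. So this line generates the socle, which is simple. For $\mu\in\Par_m$ we have $\mu_n=0$, so $\mu+k\wp+e\delta$ is dominant if and only if $\mu_1\le k$. Since $\La$ is the only dominant weight in its orbit, (2) follows.

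By~\eqref{eqn:norm}, each operator in Theorem~\ref{thm:rel} strictly raises the norm of a vector of weight $\la$. It therefore kills $N_{\la,d}$, which proves~(3).
\end{proof}

\section{An exterior power}\label{sec:ext}

Let $u$ be a variable of degree $1/k$. We make $V^*\otimes\C[u]$ into a graded $\g[z]$-module by letting $z$ act as $u^k$, and denote its restricted dual by $Y$. Thus $Y$ has a basis $y_{l,p}$ ($1\le l\le n$, $p\ge0$), where $y_{l,p}$ has weight $\epsilon_l$ and degree $-p/k$, and
\begin{equation}\label{eqn:Y}
E_{ji}z^s\,y_{l,p}=\delta_{il}\,y_{j,p-ks}.
\end{equation}
Here and below, $y_{l,p}:=0$ for $p<0$. We put $I_a:=\bigwedge^aY$ for $0\le a\le m$.

\begin{lem}\label{lem:summand}
The module $I_m$ is a finite direct sum of shifts of the modules $\sD(P_\mu)$ with $\mu\in\Par_m^{(k)}$, and each such $\mu$ occurs.
\end{lem}

\begin{proof}
Let $U$ be the span of $1,u,\ldots,u^{k-1}$, so that $\C[u]=\C[z]\otimes U$. Since $\WS(P_\mu)=\mathbb S_\mu(V^*\otimes\C[z])$, the dual Cauchy formula gives
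\[
\textstyle\bigwedge^m\bigl((V^*\otimes\C[z])\otimes U\bigr)\cong\bigoplus_{\mu\in\Par_m}\WS(P_\mu)\otimes\mathbb S_{\mu'}(U).
\]
We have $\mathbb S_{\mu'}(U)\neq0$ if and only if $\mu_1\le\dim U=k$. Now take restricted duals.
\end{proof}

\begin{prop}\label{prop:one}
The socle of a Demazure module is its only bounded constituent.
\end{prop}

\begin{proof}
Let $W$ be a Demazure module of norm $c$, and suppose that $W/\soc W$ has a bounded constituent. Write $W/\soc W=\sD(M)$. Then $M$ receives a nonzero map from a shift of some $P_\mu$ with $\mu\in\Par_m^{(k)}$. By Lemma~\ref{lem:summand}, there is a nonzero map $f$ from $W$ to a shift of $I_m$ that kills $\soc W$.

The generator of $W$ has norm $c$ and is not killed by $f$. Among the homogeneous vectors with these two properties, choose $v$ of the largest degree. After applying a permutation matrix, we may assume that its weight $\nu$ lies in $\Par_m$. Since $v\notin\soc W$, Lemma~\ref{lem:Dem}(2) shows that $r:=\nu_1-k$ is positive. As $\nu_n=0$, the operator $(E_{n1}z)^r$ preserves the norm of $v$ by~\eqref{eqn:norm}, and it raises the degree. We therefore reach a contradiction once we know that it is injective on the $\nu$-weight space of $I_m$.

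This weight space is the restricted dual of $\bigotimes_l\bigwedge^{\nu_l}\C[u]$. Up to a nonzero scalar, the transpose of $(E_{n1}z)^r$ is the identity on the factors with $1<l<n$, tensored with the map
\[
\textstyle\bigwedge^k\C[u]\otimes\bigwedge^r\C[u]\longrightarrow\bigwedge^{k+r}\C[u],\qquad
\xi\otimes(g_1\wedge\cdots\wedge g_r)\longmapsto\xi\wedge u^kg_1\wedge\cdots\wedge u^kg_r .
\]
This map is surjective, because at least $r$ of any $k+r$ distinct monomials are divisible by $u^k$.
\end{proof}

A \emph{reverse plane partition} is a filling of a Young diagram by nonnegative integers that weakly increase along rows and down columns. For $N\in\cC$, let $b_c(N)$ be the number of bounded constituents of $N$ of norm $c$, counted with multiplicity.

\begin{lem}\label{lem:b}
The number $b_c(I_m)$ counts the reverse plane partitions with shape in $\Par_m^{(k)}$ and with entries summing to $-c$.
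\end{lem}

\begin{proof}
As a graded $\g$-module, $I_m\cong\bigoplus_\mu V_\mu\otimes\mathbb S_{\mu'}(\C[u]^\vee)$. So the copies of $V_\mu$ correspond to the fillings of $\mu$ by nonnegative integers that increase strictly along rows and weakly down columns. A filling with sum $\sigma$ gives a copy of degree $-\sigma/k$, and hence of norm $\sm(\mu)-\sigma$. Subtracting $0,1,2,\ldots$ from the successive columns is a bijection onto the reverse plane partitions of shape $\mu$, and it lowers the sum by $\sm(\mu)$.
\end{proof}

\section{Filtration criteria}\label{sec:crit}

For $N\in\cC$ and $c\in\Z$, let $F_cN$ be the submodule generated by the homogeneous vectors of norm at least $c$. These vectors have degree at least $\frac1k\bigl(c-\binom m2\bigr)$. Hence $F_cN$ is finite-dimensional, and it is zero for $c\gg0$. Clearly $N=\bigcup_cF_cN$. The quotient $\gr_cN:=F_cN/F_{c+1}N$ has no vector of norm greater than $c$.

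\begin{defn}
We call $N\in\cC$ \emph{excellent} if, for every $c$, the module $\gr_cN$ is a direct sum of Demazure modules of norm $c$.
\end{defn}

\begin{lem}\label{lem:ker}
Shifts, finite direct sums, and direct summands of excellent modules are excellent. So is the kernel of a surjection between excellent modules.
\end{lem}

\begin{proof}
Demazure modules are indecomposable by Lemma~\ref{lem:Dem}(2). By the Krull--Schmidt theorem, a summand of a finite direct sum of Demazure modules of norm $c$ is again such a sum. The first assertion follows, since $\gr_c$ is additive and $\gr_c(\sq^dN)=\sq^d\gr_{c-kd}N$.

Let $f:N\to N''$ be a surjection of excellent modules with kernel $N'$, and put $K_c:=N'\cap F_cN$. We have $f(F_cN)=F_cN''$ for all $c$, so the snake lemma gives exact sequences
\[
0\longrightarrow K_c/K_{c+1}\longrightarrow\gr_cN\longrightarrow\gr_cN''\longrightarrow0 .
\]
They split by Lemma~\ref{lem:Dem}(3). Hence $K_c/K_{c+1}$ is a direct sum of Demazure modules of norm $c$. In particular, it is generated by vectors of norm $c$, and descending induction on $c$ gives $K_c\subset F_cN'$. The opposite inclusion is clear. Thus $\gr_cN'=K_c/K_{c+1}$, and $N'$ is excellent.
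\end{proof}

In the next definition, $N$ is an object of $\cC$ or one of the modules $I_a$. A \emph{form of weight $\la$ and degree $d$} is a linear form on $N_{\la,d}$, extended by zero on the other homogeneous components of $N$.

\begin{defn}
A form $\phi$ of weight $\la$ and degree $d$ is \emph{primitive} if
\begin{equation}\label{eqn:prim}
\phi\circ(E_{ji}z^s)^r=0\qquad\text{whenever}\quad i<j,\quad s\ge0,\quad r\ge\max\{1,\ \la_j-\la_i+ks\}.
\end{equation}
We write $p_{\la,d}(N)$ for the dimension of the space of these forms, and $p_c(N)$ for the sum of the $p_{\la,d}(N)$ over all $(\la,d)$ with $\sm(\la)+kd=c$.
\end{defn}

The weight of a nonzero primitive form is dominant. Indeed, if $i<j$ and $r=\la_j-\la_i>0$, then the image of $E_{ji}^r$ contains $N_{\la,d}$ by $\mathfrak{sl}(2)$-theory.

\begin{prop}\label{prop:count}
Let $N\in\cC$ satisfy $p_c(N)\le b_c(N)$ for all $c$. Then $N$ is excellent. More precisely, $p_c(N)=b_c(N)$ and
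\[
\gr_cN\cong\bigoplus_{\sm(\la)+kd=c}\bigl(\sq^dW^{(k)}_\la\bigr)^{\oplus p_{\la,d}(N)}.
\]
\end{prop}

\begin{proof}
Fix $c$. For $\la\in\Par_m$ and $\sm(\la)+kd=c$, let $R_{\la,d}\subset N_{\la,d}$ be the sum of the images of the operators in~\eqref{eqn:prim}, and let $C_{\la,d}$ be a complement to it. Then $\dim C_{\la,d}=p_{\la,d}(N)$.

We claim that the submodule $N'$ generated by $F_{c+1}N$ and the spaces $C_{\la,d}$ is all of $F_cN$. Otherwise, choose a homogeneous vector $v\notin N'$ of norm at least $c$, whose weight $\la$ has the largest possible value of $\sm(\la)$. Its norm is then exactly $c$, and we may assume that $\la\in\Par_m$. Modulo $C_{\la,d}$, the vector $v$ is a sum of vectors $(E_{ji}z^s)^rv'$, where $i,j,s,r$ are as in~\eqref{eqn:prim} and $v'$ has weight $\la+r(\epsilon_i-\epsilon_j)$ and degree $d-rs$. The norm of $v'$ is
\[
c+r\,(r+\la_i-\la_j-ks)\ge c,
\]
and the value of $\sm$ on its weight is $\sm(\la)+r(r+\la_i-\la_j)>\sm(\la)$. So each $v'$ lies in $N'$, and hence so does $v$. This contradiction proves the claim.

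By the claim and Lemma~\ref{lem:Dem}(3), there is a surjection
\[
\pi_c:\widetilde N_c:=\bigoplus_{\sm(\la)+kd=c}\bigl(\sq^dW^{(k)}_\la\bigr)^{\oplus p_{\la,d}(N)}\longrightarrow\gr_cN .
\]
By Lemma~\ref{lem:Dem}(2) and Proposition~\ref{prop:one}, the module $\widetilde N_c$ has exactly $p_c(N)$ bounded constituents. They have norm $c$, and together they form its socle. In particular, all bounded constituents of $\gr_cN$ have norm $c$. As this holds for every $c$, the module $\gr_cN$ has exactly $b_c(N)$ bounded constituents. So $\ker\pi_c$ has $p_c(N)-b_c(N)$ of them, and this number must be zero by our assumption. Therefore $\ker\pi_c$ meets the socle of $\widetilde N_c$ trivially, and $\pi_c$ is an isomorphism.
\end{proof}

\section{A straightening law}\label{sec:str}

We now bound $p_c(I_m)$. Pairs of integers are ordered lexicographically throughout this section.

Let $\phi$ be a nonzero form of weight $\la$ and degree $d$ on $I_a$, where $a\ge1$. For $y\in Y$, define a linear form on $I_{a-1}$ by
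\[
\phi_y(x):=\phi(x\wedge y).
\]
We assign to $y_{l,p}$ the \emph{key} $(p-\la_l+1,\,l)$. The set of basis vectors $y$ with $\phi_y\ne0$ is finite and nonempty. We call its element of largest key the \emph{leading vector} of $\phi$.

\begin{lem}\label{lem:peel}
Let $\phi\ne0$ be a primitive form of weight $\la$ on $I_a$, with leading vector $y=y_{l,p}$. Put $\psi:=\phi_y$ and $\nu:=\la-\epsilon_l$. Then $\psi$ is a primitive form of weight $\nu$, and
\[
\nu_i\not\equiv\nu_l\pmod k\qquad(i<l).
\]
\end{lem}

\begin{proof}
Let $(\rho,l)$ be the key of $y$. Fix $i<j$ and $s\ge0$, and set
\[
e:=E_{ji}z^s,\qquad e^{(r)}:=e^r/r!,\qquad h:=\la_j-\la_i+ks,\qquad h':=\nu_j-\nu_i+ks .
\]
We must show that $\psi e^{(r)}=0$ for $r=\max\{1,h'\}$. Since $e^2Y=0$, we have $e^{(r)}(x\wedge y')=e^{(r)}x\wedge y'+e^{(r-1)}x\wedge ey'$. So the primitivity of $\phi$ gives
\begin{equation}\label{eqn:star}
\phi_{y'}\,e^{(r)}+\phi_{ey'}\,e^{(r-1)}=0\qquad\bigl(y'\in Y,\ r\ge\max\{1,h\}\bigr).
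\end{equation}

\emph{Case $l\notin\{i,j\}$.} Here $h'=h$ and $ey=0$, so~\eqref{eqn:star} with $y'=y$ is what we need.

\emph{Case $l=i$.} Here $h'=h+1$. If $h\le0$, then $ey=y_{j,p-ks}$ is either zero or a basis vector of key $(\rho-h,j)>(\rho,l)$. Hence $\phi_{ey}=0$, and~\eqref{eqn:star} with $y'=y$ and $r=1$ gives $\psi e=0$. If $h\ge1$, then~\eqref{eqn:star} with $y'=ey$ and $r=h$ gives $\phi_{ey}e^{(h)}=0$. Now~\eqref{eqn:star} with $y'=y$ and $r=h+1$ gives $\psi e^{(h')}=0$.

\emph{Case $l=j$.} Here $h'=h-1$ and $ey=0$. If $h\le0$, then~\eqref{eqn:star} with $y'=y$ and $r=1$ gives $\psi e=0$. If $h\ge1$, take $y'=y_{i,p+ks}$, so that $ey'=y$. Its key is $(\rho+h,i)>(\rho,l)$, and hence $\phi_{y'}=0$. Now~\eqref{eqn:star} with $r=h$ gives $\psi e^{(h')}=0$. Since $\psi\ne0$, this also forces $h'\ge1$.

Thus $\psi$ is primitive, and in particular $\nu$ is dominant. In the last case we always found $h'\ne0$. This says that $\nu_i-\nu_l\ne ks$ for all $i<l$ and $s\ge0$, which proves the second assertion because $\nu_i-\nu_l\ge0$.
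\end{proof}

A \emph{word} of length $a$ is a sequence $w=\bigl((\rho_1,l_1),\ldots,(\rho_a,l_a)\bigr)$ of \emph{letters} in $\Z\times\{1,\ldots,n\}$. We think of the $b$-th letter as appending a box with entry $\rho_b$ to row $l_b$. Accordingly, we put
\[
\la^{(b)}:=\epsilon_{l_1}+\cdots+\epsilon_{l_b},\qquad x_b:=\la^{(b-1)}_{l_b},\qquad |w|:=\rho_1+\cdots+\rho_a,
\]
so that $x_b$ is the column of that box, counted from $0$. We call $\la(w):=\la^{(a)}$ the \emph{weight} of $w$, and set
\[
y_w:=y_{l_1,\,\rho_1+x_1}\wedge\cdots\wedge y_{l_a,\,\rho_a+x_a}\in I_a .
\]
Since $\sum_bx_b=\sm(\la(w))$, the vector $y_w$ is either zero or homogeneous of weight $\la(w)$ and norm $-|w|$.

\begin{defn}
A word $w$ of length $a$ is \emph{standard} if
\begin{enumerate}
\item[(S1)] $\rho_1\ge0$ and $(\rho_1,l_1)\le(\rho_2,l_2)\le\cdots\le(\rho_a,l_a)$;
\item[(S2)] $\la^{(b-1)}_i\not\equiv x_b\pmod k$ for all $1\le b\le a$ and $i<l_b$.
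\end{enumerate}
\end{defn}

In other words, the boxes are added in increasing order, and each goes to the first of the rows whose current lengths lie in a given class modulo $k$.

\begin{prop}\label{prop:std}
If a primitive form on $I_m$ vanishes on $y_w$ for every standard word $w$ of length $m$, then it is zero.
\end{prop}

\begin{proof}
Let $\phi\ne0$ be a primitive form of weight $\la$ on $I_a$, where $1\le a\le m$. We show by induction on $a$ that $\phi(y_w)\ne0$ for some standard word $w$ whose last letter is the key of the leading vector of $\phi$. For $a=1$, Lemma~\ref{lem:peel} shows that the leading vector is $y_{1,p}$ for some $p\ge0$, and we take $w=((p,1))$.

Let $a\ge2$, and take $y=y_{l,p}$, $\psi$, and $\nu$ as in Lemma~\ref{lem:peel}. The key of $y$ is $(\rho,l)$ with $\rho=p-\nu_l$. The induction hypothesis applies to $\psi$ and gives a standard word $w'$ of weight $\nu$ with $\psi(y_{w'})\ne0$. Let $w$ be $w'$ followed by $(\rho,l)$. Then $y_w=y_{w'}\wedge y$, so $\phi(y_w)\ne0$. Condition~(S2) for the new letter is the second assertion of Lemma~\ref{lem:peel}.

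It remains to compare the last two letters of $w$. Let $y'=y_{l',p'}$ be the leading vector of $\psi$, so that the last letter of $w'$ is $(p'-\nu_{l'}+1,l')$. We have $\phi(x\wedge y'\wedge y)\ne0$ for some $x$. As the wedge product is alternating, it follows that $y'\ne y$ and $\phi_{y'}\ne0$. By the choice of $y$,
\[
(p'-\la_{l'}+1,\,l')<(\rho,l).
\]
If $l'\ne l$, then the left-hand side is the last letter of $w'$. If $l'=l$, then that letter is $(p'-\la_l+2,\,l)$, which is still at most $(\rho,l)$. So (S1) holds.
\end{proof}

Let $w$ be a standard word of length $m$. The \emph{color} of its $b$-th letter is the residue of $x_b$ modulo $k$, taken in $\{0,\ldots,k-1\}$. The \emph{folding} of $w$ is the array with columns numbered $0,\ldots,k-1$ whose column $\kappa$ lists, in weakly increasing order from the top, the entries $\rho_b$ of the letters of color $\kappa$.

\begin{lem}\label{lem:fold}
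Folding is an injection from the standard words of length $m$ to the reverse plane partitions with shape in $\Par_m^{(k)}$. The entries of the folding of $w$ sum to $|w|$.
\end{lem}

\begin{proof}
Let $1\le\kappa<k$. Sending a box to its left neighbor maps the letters of color $\kappa$ injectively to those of color $\kappa-1$, and by~(S1) it does not increase the entries. So column $\kappa-1$ of the folding is at least as long as column $\kappa$, and its $r$-th smallest entry is at most the $r$-th smallest entry of column $\kappa$. Hence the folding is a reverse plane partition with at most $k$ columns, and its sum is $|w|$.

The folding records the multiset of pairs (entry, color) of $w$. We recover the letters from it one at a time. Suppose that the first $b-1$ letters are known, and discard their pairs. By~(S1), $\rho_b$ is the smallest remaining entry. We claim that $l_b$ is the smallest $i$ for which a pair $(\rho_b,\ \la^{(b-1)}_i\bmod k)$ remains. The index $i=l_b$ has this property. If some $i<l_b$ had it, there would be $b'\ge b$ with $\rho_{b'}=\rho_b$ and $x_{b'}\equiv\la_i^{(b-1)}\pmod k$. By~(S1), we would have $i<l_b\le l_{b+1}\le\cdots\le l_{b'}$, and so $\la_i^{(b'-1)}=\la_i^{(b-1)}$. This contradicts~(S2) for the $b'$-th letter.
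\end{proof}

\begin{thm}\label{thm:I}
The module $I_m$ is excellent. Folding is a bijection, and
\[
\gr_cI_m\cong\bigoplus_w\sq^{(c-\sm(\la(w)))/k}\,W^{(k)}_{\la(w)},
\]
where $w$ runs over the standard words of length $m$ with $|w|=-c$.
\end{thm}

\begin{proof}
Let $\sm(\la)+kd=c$. By Proposition~\ref{prop:std}, $p_{\la,d}(I_m)$ is at most the number of standard words of weight $\la$ with $|w|=-c$. Summing over $\la$ and using Lemmas~\ref{lem:fold} and~\ref{lem:b}, we get
\[
p_c(I_m)\le\#\{w\text{ standard of length }m\mid |w|=-c\}\le b_c(I_m).
\]
By Proposition~\ref{prop:count}, the module $I_m$ is excellent and all these inequalities are equalities. The remaining assertions follow.
\end{proof}

\begin{ex}[$k=2$, $m=3$]
The standard words have $0\le\rho_1\le\rho_2\le\rho_3$, and $(l_1,l_2,l_3)$ is one of $(1,1,1)$, $(1,2,1)$, and $(1,2,3)$. In the second case we also need $\rho_2<\rho_3$. Their foldings are
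\[
\begin{matrix}\rho_1&\rho_2\\ \rho_3&\end{matrix}\ ,\qquad\qquad
\begin{matrix}\rho_1&\rho_3\\ \rho_2&\end{matrix}\ ,\qquad\qquad
\begin{matrix}\rho_1\\ \rho_2\\ \rho_3\end{matrix}\ ,
\]
and they contribute shifts of $W^{(2)}_{(3)}$, $W^{(2)}_{(2,1)}$, and $W^{(2)}_{(1,1,1)}$, respectively. Each reverse plane partition of shape $(2,1)$ belongs to exactly one of the first two families.
\end{ex}

\section{Consequences}\label{sec:cons}

\begin{thm}\label{thm:main}
Suppose that $M\in A\gmod$ satisfies $\ext^\bullet_A(M,L_\mu)=0$ for all $\mu\in\Par_m\setminus\Par_m^{(k)}$. Then there are graded submodules $M=M^0\supset M^1\supset\cdots$ with $\bigcap_iM^i=0$ such that each nonzero $M^{i-1}/M^i$ is a grading shift of some $\mathsf W^{(k)}_\la$. If $\dim M<\infty$, then $M^i=0$ for large $i$.
\end{thm}

\begin{proof}
The terms $Q_0,\ldots,Q_m$ of the minimal projective resolution of $M$ are finite direct sums of shifts of the $P_\mu$ with $\mu\in\Par_m^{(k)}$; see Section~\ref{subsec:A}. By Lemma~\ref{lem:summand}, Theorem~\ref{thm:I}, and Lemma~\ref{lem:ker}, each $\sD(Q_i)$ is excellent. We have an exact sequence
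\[
0\longrightarrow\sD(M)\longrightarrow\sD(Q_0)\longrightarrow\sD(Q_1)\longrightarrow\cdots\longrightarrow\sD(Q_m)\longrightarrow0 .
\]
Applying Lemma~\ref{lem:ker} repeatedly, from right to left, we see that $\sD(M)$ is excellent.

Refine $F_\bullet\sD(M)$ to a chain $0=N_0\subset N_1\subset\cdots$ of finite-dimensional submodules, with union $\sD(M)$, whose nonzero subquotients are Demazure modules. The functor $\sD$ matches the finite-dimensional quotients of $M$ with the finite-dimensional submodules of $\sD(M)$. So $N_i=\sD(M/M^i)$ for a decreasing chain of submodules $M^i$, whose intersection is zero because the $N_i$ exhaust $\sD(M)$. We have $\sD(M^{i-1}/M^i)\cong N_i/N_{i-1}$, and the theorem follows from $\sD(\mathsf W^{(k)}_\la)=W^{(k)}_\la$. If $M$ is $\Z$-graded, then all the shifts that occur are of course integral.
\end{proof}

Let $\gch$ denote the graded Frobenius characteristic, and let $\omega$ be the involution of symmetric functions that conjugates the indices of Schur functions.

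\begin{cor}[{\cite[Corollary~11.9]{Kat25}}]\label{cor:Mac}
For $\la\in\Par_m^{(k)}$, we have
\[
\omega\widetilde H_\la(t,q)\in\sum_{\mu\in\Par_m}\Z_{\ge0}[q^{\pm1},t]\,\gch\mathsf W^{(k)}_\mu .
\]
\end{cor}

\begin{proof}
Twist the Garsia--Haiman module of $\la$ by the sign character, and let $A$ act through its second set of variables. Let $M_j$ be the part of degree $j$ in the first set of variables. By Haiman's theorems~\cite{Hai01,Hai03}, in the conventions of~\cite[\S11]{Kat25}, we have $\sum_jt^j\gch M_j=\omega\widetilde H_\la(t,q)$, and $\ext^\bullet_A(M_j,L_\mu)=0$ unless $\mu\le\la$ in the dominance order. Since $\mu\le\la$ implies $\mu_1\le k$, Theorem~\ref{thm:main} applies to each $M_j$.
\end{proof}

\end{document}
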